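\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short real-variable construction of a pole-free solution of
the $P_I^2$ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Claeys and Vanlessen proved that the equation
\[
    x=Ty-\left(\frac16y^3+\frac1{24}(y_x^2+2yy_{xx})+\frac1{240}y_{xxxx}\right)
\]
has a real solution $y(x,T)$ without poles for real $x$ and $T$, and they
found its behavior as $x\to\pm\infty$ up to an error $\bigO(|x|^{-2})$. We give
a short, self-contained proof of their theorem that uses no Riemann-Hilbert
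problem. The solution is found by a contraction for large negative $T$ and is
continued in $T$ by the implicit function theorem. A commutation identity keeps
the linearized operator positive, and the $L^2$ conservation law of the KdV
equation prevents blow-up.
\end{abstract}

\section{Introduction}

\subsection{The $P_I^2$ equation}

The member of the Painlev\'e I hierarchy that follows $y_{xx}=6y^2+x$ is the
$P_I^2$ equation
\begin{equation}\label{PI2}
    x=Ty-\left(\frac16y^3+\frac1{24}(y_x^2+2yy_{xx})+\frac1{240}y_{xxxx}\right),
\end{equation}
in which $T$ is a parameter. For $T=0$, a real solution that behaves like
$\mp|6x|^{1/3}$ as $x\to\pm\infty$ was studied by Br\'ezin, Marinari, and Parisi
\cite{BMP}, by Moore \cite{Moore}, and by Kapaev \cite{Kapaev}. Dubrovin
\cite{Dubrovin} conjectured that (\ref{PI2}) has exactly one solution that is
smooth on the whole real line for all real $T$. Existence was settled by Claeys
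and Vanlessen \cite[Theorem 1.1]{CV}. The purpose of this paper is to give a
simpler proof of their result, which reads as follows.

\begin{theorem}\label{main}
Equation {\rm(\ref{PI2})} has a solution $y(x,T)$ such that:
\begin{itemize}
\item[(i)] $y$ is real valued and real analytic on $\R^2$. In particular it has
no poles for $x,T\in\R$.
\item[(ii)] For each fixed $T\in\R$,
\begin{equation}\label{asymptotics}
    y(x,T)=\frac12z_0|x|^{1/3}+\bigO(|x|^{-2}),\qquad\mbox{as $x\to\pm\infty$,}
\end{equation}
where $z_0$ is the real root of $z_0^3=-48\sgn(x)+24z_0|x|^{-2/3}T$.
\end{itemize}
\end{theorem}

\begin{remark}\label{remark: cubic}
The leading term $r=\frac12z_0|x|^{1/3}$ is the real root of
\begin{equation}\label{cubic}
    x=Tr-\frac16r^3,
\end{equation}
which is (\ref{PI2}) with the derivatives deleted.
\end{remark}

\begin{remark}
We do not address the uniqueness part of Dubrovin's conjecture. Nor do we solve
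the Riemann-Hilbert problem of \cite{CV}, which is not part of the theorem but
has uses of its own.
\end{remark}

\subsection{Motivation and earlier work}

\subsubsection*{The Riemann-Hilbert approach}

The pole-free solution is expected to describe Hamiltonian perturbations of
hyperbolic equations near a gradient catastrophe \cite{Dubrovin}, and this is a
theorem for the small dispersion KdV equation \cite{CG}. It also governs
singular edge points of unitary random matrix ensembles \cite{CV2}.

The proof in \cite{CV} has three parts. A Riemann-Hilbert problem is shown to be
solvable, by the Fredholm theory of singular integral operators and a vanishing
lemma, with several steps taken from \cite{DKMVZ}. Equation (\ref{PI2}) is then
derived from a Lax pair. Finally, (\ref{asymptotics}) comes from a Deift/Zhou
steepest-descent analysis with a $g$-function and an Airy parametrix. The later
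treatments known to us, of the higher even members of the hierarchy
\cite{Claeys} and of refined asymptotics \cite{DL,GKK}, are also based on the
Riemann-Hilbert problem. We use none of this. Our tools are the Sobolev
inequalities in one variable, the Lax-Milgram lemma, the Fredholm alternative,
and the contraction and implicit function theorems.

\subsubsection*{The KdV equation}

It is well known that (\ref{PI2}) is compatible with the KdV equation
\begin{equation}\label{KdV}
    y_T+yy_x+\frac1{12}y_{xxx}=0.
\end{equation}
Gurevich and Pitaevskii \cite{GP} proposed a solution of KdV that emerges from
the root of (\ref{cubic}) at $T=-\infty$, and Suleimanov \cite{Suleimanov}
connected it with (\ref{PI2}). Our construction follows this picture. The device
of treating a growing solution of KdV by subtracting an approximate solution and
estimating the remainder goes back to Menikoff \cite{Menikoff} and Bondareva
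\cite{Bondareva}. We borrow the device, but we need no existence theorem for
KdV. Lemma \ref{lemma: identities} below is an instance of the classical
recursion structure of the KdV hierarchy \cite{Magri,Olver}, and Lemma
\ref{lemma: weighted} is a weighted estimate in the style of Agmon \cite{Agmon}.
Both are proved here. What we have not seen elsewhere is the positivity argument
of Lemma \ref{lemma: positive} and the resulting proof by continuation.

\subsection{Linearization and Lenard operator for $P_I^2$}

From now on, $\partial$ and primes denote derivatives in $x$, and all functions
are real valued. Equation (\ref{PI2}) reads
\begin{equation}\label{P}
    P(y)+240x=0,\qquad P(y)=y''''+20yy''+10y'^2+40y^3-240Ty.
\end{equation}
The linearization of $P$ and the Lenard operator are
\[
    L_y=\partial^4+20y\partial^2+20y'\partial+20y''+120y^2-240T,
    \qquad K_y=\partial^3+8y\partial+4y'.
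\]
The first is formally symmetric and the second is formally skew-symmetric. Note
that (\ref{KdV}) says $y_T+\frac1{12}K_yy=0$. The next lemma is all that we use
of integrability.

\begin{lemma}\label{lemma: identities}
Fix $T$ and let $y$ be a smooth solution of {\rm(\ref{P})}. Then
\begin{equation}\label{identities}
    L_yy'=-240,\qquad L_yK_yy=-2880y,\qquad
    \partial L_yK_y=K_yL_y\partial-1920\,\partial.
\end{equation}
\end{lemma}

\begin{proof}
First let $y$ be any smooth function, and write $P,L,K$ for $P(y),L_y,K_y$. The
chain rule gives $Ly'=P'$. By the Leibniz rule,
\begin{align*}
    \partial K&=\partial^4+8y\partial^2+12y'\partial+4y'',\\
    \partial^2K&=\partial^5+8y\partial^3+20y'\partial^2+16y''\partial+4y''',\\
    \partial^4K&=\partial^7+8y\partial^5+36y'\partial^4+64y''\partial^3
        +56y'''\partial^2+24y''''\partial+4y^{(5)}.
\end{align*}
Collecting terms, with $m=56y''+280y^2-240T$, we find
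\[
    LK=S\partial+4P',\qquad
    S=\partial^6+28\,\partial^2\circ y\partial^2+\partial\circ m\partial+24P+3840Ty.
\]
The operator $S$ is formally symmetric. Subtracting from $\partial LK$ its
formal adjoint $KL\partial$, we therefore get
\[
    \partial LK-KL\partial=8P'\partial+4P''.
\]
Applied to $y$, this gives $(LKy)'=KP'+8P'y'+4P''y=(P'''+12yP')'$. Hence
$LKy=P'''+12yP'$ if $y$ has compact support, and so for all $y$, because both
sides are local. For a solution of (\ref{P}) we substitute $P'=-240$.
\end{proof}

\subsection{Outline of the rest of the paper}

In Section \ref{subsection: problem} we write $y=a+v$, where $a$ is a smoothed
root of (\ref{cubic}), and we state an equation for $v$ in a Hilbert space. In
Section \ref{subsection: solvability} we solve it for large negative $T$ and
continue the solution to all $T$. The continuation can stop only if $L_y$
degenerates or if $v$ becomes unbounded. The third identity in
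(\ref{identities}) excludes the former. The second identity leads to the KdV
equation, which excludes the latter. Part (i) of Theorem \ref{main} follows in
Section \ref{subsection: part i}, and part (ii) in Section
\ref{section: asymptotics}.

\section{The existence of a real pole-free solution}

\subsection{Statement of an associated problem in a Hilbert space}
\label{subsection: problem}

Outside the cusp $\Sigma=\{(x,T):9x^2\le8T^3\}$, equation (\ref{cubic}) has a
single real root $r(x,T)$. It is smooth and satisfies $r_T+rr'=0$. Let
$a=\chi r$, where $\chi\in C^\infty(\R^2)$ vanishes near $\Sigma$ and equals $1$
at distance at least $1$ from $\Sigma$. Then $a$ is smooth on $\R^2$, and $a=r$
if $T\le-1$ or if $|x|$ is large. Since
$r(x,T)=|x|^{1/3}r(\sgn x,T|x|^{-2/3})$, we have, locally uniformly in $T$,
\begin{equation}\label{a}
    |a|\sim|6x|^{1/3},\qquad
    \partial_x^j\partial_T^ka=\bigO(|x|^{1/3-j-2k/3}),
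    \qquad\mbox{as $x\to\pm\infty$.}
\end{equation}
The errors that $a$ makes in (\ref{P}) and (\ref{KdV}) are
\[
    f=P(a)+240x,\qquad h=a_T+aa'+\tfrac1{12}a'''.
\]
Where $a=r$, they reduce to $f=r''''+20rr''+10r'^2$ and $h=\frac1{12}r'''$. So
$f$, $h$, and all their derivatives are $\bigO(|x|^{-4/3})$, locally uniformly
in $T$. For $y=a+v$, equation (\ref{P}) becomes
\begin{equation}\label{G}
    G(T,v):=f+L_av+N(v)=0,\qquad N(v)=20vv''+10v'^2+120av^2+40v^3.
\end{equation}

\subsubsection*{The space $X$}

Let $\|\cdot\|$ be the norm of $L^2=L^2(\R)$, let $\rho=(1+a^2)^{1/2}$, and put
\[
    X=\{u\in H^2(\R):\rho u\in L^2\},\qquad \|u\|_X^2=\|u''\|^2+\|\rho u\|^2.
\]
By (\ref{a}), the space $X$ does not depend on $T$, and the norms are uniformly
equivalent for bounded $T$. Since $\rho\to\infty$ as $|x|\to\infty$, the
embedding $X\subset L^2$ is compact, and so is the dual embedding
$L^2\subset X^*$. Test functions are dense in $X$, so $X^*$ is a space of
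distributions. The elementary inequalities
\begin{equation}\label{Sobolev}
    \|u'\|^2\le\|u\|\,\|u''\|,\qquad \|u\|_\infty^2\le\|u\|\,\|u'\|
\end{equation}
show that $\|u\|$, $\|u'\|$, $\|u\|_\infty$, and $\|u'\|_\infty$ are at most
$\|u\|_X$. Hence $N$ is a continuous polynomial map $X\to L^2$. Its derivative
\[
    DN(v)u=20vu''+20v'u'+(20v''+240av+120v^2)u
\]
satisfies, for every $T$,
\begin{equation}\label{DN}
    \|DN(v)u\|\le\bigl(300\|v\|_X+120\|v\|_X^2\bigr)\|u\|_X.
\end{equation}
By (\ref{a}), $G$ is a $C^1$ map $\R\times X\to X^*$. Its derivative in $v$ is
the symmetric operator $L_y=L_a+DN(v)$.

\subsubsection*{Stable solutions}

A bounded operator $L:X\to X^*$ is \emph{coercive} if
$\langle Lu,u\rangle\ge c\|u\|_X^2$ for some $c>0$. This is an open condition,
and by the Lax-Milgram lemma it implies that $L$ has an inverse of norm at most
$1/c$. We call $(T,v)\in\R\times X$ a \emph{stable solution} if $G(T,v)=0$ and
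$L_{a+v}$ is coercive.

The source of coercivity is the inequality
\begin{equation}\label{quadratic}
    p^2+20pq+120q^2\ge\tfrac17(p^2+q^2),\qquad p,q\in\R.
\end{equation}
After an integration by parts it gives, for $u\in X$,
\begin{align}
    \nonumber
    \langle L_au,u\rangle
    &=\int\bigl(u''^2+20auu''+120a^2u^2\bigr)\,dx+\int(10a''-240T)u^2\,dx\\
    \label{Garding}
    &\ge\tfrac17\|u\|_X^2+\int\bigl(10a''-240T-\tfrac17\bigr)u^2\,dx.
\end{align}
In particular $L_a+\lambda$ is coercive for a large constant $\lambda$, locally
uniformly in $T$.

\subsubsection*{Regularity}

Call a function of $x$ \emph{tempered} if it is smooth and it and each of its
derivatives grow at most polynomially. Every solution $v\in X$ of (\ref{G}) is
tempered. Indeed, $v$ and $v'$ are bounded, and (\ref{G}) shows that
$v''''/\rho\in L^2$. Sobolev's inequality on unit intervals then gives
$v'',v'''=\bigO(\rho)$, and the equation gives smoothness and bounds for the
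higher derivatives. By the same argument, if $y=a+v$, $u\in X$, and $L_yu$ is
tempered, then $u$ is tempered.

Since $v$ and $v'$ are bounded and $v''=\bigO(\rho)$, a solution $v$ also
satisfies the pointwise bounds
\begin{equation}\label{lower order}
    |N(v)|\le C[v],\qquad |DN(v)u|\le C[u],\qquad
    \mbox{where $[u]=|u''|+|u'|+\rho|u|$.}
\end{equation}
Here and below, the constant $C$ may change from line to line.

\subsection{Solvability of the problem for $v$}
\label{subsection: solvability}

This subsection is devoted to the following statement.

\begin{proposition}\label{proposition: curve}
There is a $C^1$ map $v:\R\to X$ such that $(T,v(T))$ is a stable solution for
every $T$. The function $y=a+v$ satisfies {\rm(\ref{KdV})}.
\end{proposition}

We need three lemmas. The first is a decay estimate, which will also give the
asymptotics. For $s\in\R$, put
\[
    \|u\|_{(s)}^2=\int\omega u^2\,dx,\qquad\omega(x)=\frac1{\cosh(x-s)}.
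\]

\begin{lemma}\label{lemma: weighted}
Fix $T$. Let $u$ be tempered, and suppose that $|L_au|\le g+C[u]$ on $\R$, where
$g\ge0$ is continuous and grows at most polynomially. Then, with $C'$
independent of $s$,
\[
    \|\rho u\|_{(s)}\le C'\bigl(\|g/\rho\|_{(s)}+e^{-|s|/2}\bigr),
    \qquad\mbox{for $s\in\R$.}
\]
\end{lemma}

\begin{proof}
Let $A=(\|u''\|_{(s)}^2+\|\rho u\|_{(s)}^2)^{1/2}$ and $B=\|u\|_{(s)}$, so that
$B\le A<\infty$. Since $|\omega'|,|\omega''|\le\omega$,
\[
    \|u'\|_{(s)}^2=-\int\omega uu''\,dx+\frac12\int\omega''u^2\,dx\le2AB.
\]
As $a'$ and $a''$ are bounded, the hypothesis gives
$|u''''+20au''+120a^2u|\le g+C[u]$. We multiply the expression on the left by
$\omega u$ and integrate, using
\[
    \int\omega uu''''\,dx=\int\bigl(\omega u''^2+2\omega'u'u''+\omega''uu''\bigr)\,dx.
\]
By (\ref{quadratic}) and the Cauchy-Schwarz inequality,
\[
    \tfrac17(A^2-B^2)\le A\|g/\rho\|_{(s)}+CA\bigl(\|u'\|_{(s)}+B\bigr).
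\]
Thus $A\le7\|g/\rho\|_{(s)}+C\sqrt{AB}$, and so $A\le14\|g/\rho\|_{(s)}+C_1B$
with $C_1$ independent of $s$. The set where $\rho\le2C_1$ is bounded, and
$\omega\le Ce^{-|s|}$ on it. Therefore $C_1B\le\frac12A+Ce^{-|s|/2}$, and the
lemma follows.
\end{proof}

The second lemma is the key step. It implies that a limit of stable solutions is
stable.

\begin{lemma}\label{lemma: positive}
Let $v\in X$ solve {\rm(\ref{G})}, let $y=a+v$, and suppose that
$\langle L_yu,u\rangle\ge0$ for all $u\in X$. Then the only tempered solution of
$L_y\varphi=0$ is $\varphi=0$, and $L_y$ is coercive.
\end{lemma}

\begin{proof}
Write $L=L_y$ and $K=K_y$. The Cauchy-Schwarz inequality for the nonnegative
form $\langle L\,\cdot\,,\cdot\,\rangle$ gives
\begin{equation}\label{CS}
    \|Lu\|_{X^*}^2\le C\langle Lu,u\rangle,\qquad\mbox{for $u\in X$.}
\end{equation}

Let $\varphi$ be tempered with $L\varphi=0$. By (\ref{lower order}), Lemma
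\ref{lemma: weighted} applies with $g=0$. So the norm of $\varphi$ in $L^2(I)$,
$I=[s,s+1]$, decays exponentially in $|s|$. The interpolation inequality
$\|\varphi\|_{H^j(I)}^2\le C_j\|\varphi\|_{L^2(I)}\|\varphi\|_{H^{2j}(I)}$ then
shows that $\varphi$ is a Schwartz function. By the first identity in
(\ref{identities}),
\[
    -240\int\varphi\,dx=\int\varphi\,Ly'\,dx=\int y'L\varphi\,dx=0.
\]
Hence $\varphi=w'$ for a Schwartz function $w$. The third identity gives
$(LKw)'=-1920w'$, and since $LKw$ is a Schwartz function too,
\begin{equation}\label{LKw}
    LKw=-1920w.
\end{equation}
Because $K$ is skew-symmetric,
\[
    \langle LKw,Kw\rangle=-1920\int wKw\,dx=0.
\]
Now (\ref{CS}) gives $LKw=0$. So $w=0$ by (\ref{LKw}), and $\varphi=0$.

Elements of the kernel of $L:X\to X^*$ are tempered, so $L$ is injective. It
differs from the isomorphism $L_a+\lambda$ by $DN(v)-\lambda$, which is bounded
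into $L^2$ and hence compact into $X^*$. By the Fredholm alternative $L$ is an
isomorphism, and then (\ref{CS}) shows that it is coercive.
\end{proof}

The third lemma is the a priori bound.

\begin{lemma}\label{lemma: bound}
Let $J$ be a bounded open interval, and let $v:J\to X$ be a $C^1$ map such that
each $(T,v(T))$ is a stable solution. Then $y=a+v$ satisfies {\rm(\ref{KdV})},
and $\|v\|_X$ is bounded on $J$.
\end{lemma}

\begin{proof}
Differentiating (\ref{P}) in $T$ gives $L_yy_T=240y$. Thus $v_T\in X$ and
$L_yv_T=240y-L_ya_T$ is tempered, so $v_T$ is tempered. By the second identity
in (\ref{identities}), the tempered function $y_T+\frac1{12}K_yy$ is annihilated
by $L_y$. It vanishes by Lemma \ref{lemma: positive}, which proves (\ref{KdV}).

In terms of $v$, (\ref{KdV}) reads $v_T+h+(av)'+vv'+\frac1{12}v'''=0$.
Multiplication by $v$ gives
\[
    vv_T+hv+\tfrac12a'v^2+Q'=0,\qquad
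    Q=\tfrac12av^2+\tfrac13v^3+\tfrac1{12}vv''-\tfrac1{24}v'^2.
\]
These formulas show that $Q$ and $Q'$ are integrable, so $\int Q'\,dx=0$. Since
$\|a'\|_\infty$ and $\|h\|$ are bounded on $J$,
\[
    \Bigl|\frac{d}{dT}\|v\|^2\Bigr|=\Bigl|\int(a'v^2+2hv)\,dx\Bigr|
    \le C\bigl(1+\|v\|^2\bigr).
\]
By Gronwall's inequality, $\|v\|$ is bounded on $J$.

Next, an integration by parts and (\ref{Sobolev}) give
\begin{align*}
    \int vN(v)\,dx&=\int\bigl(15v^2v''+120av^3+40v^4\bigr)\,dx\\
    &\ge-135\|v\|_\infty\|v\|\,\|v\|_X\ge-135\|v\|^{3/2}\|v\|_X^{3/2}.
\end{align*}
Inserting this and (\ref{Garding}) into $\langle G(T,v),v\rangle=0$, we obtain
$\|v\|_X^2\le C+C\|v\|_X^{3/2}$ with $C$ independent of $T\in J$. So $\|v\|_X$
is bounded on $J$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition: curve}]
We first find one stable solution. For $T\le-1$ we have
$a=r=|T|^{1/2}b(|T|^{-3/2}x)$ with $b=r(\cdot,-1)$, and hence
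\[
    a''=|T|^{-5/2}b'',\qquad
    f=|T|^{-11/2}b''''+|T|^{-2}(20bb''+10b'^2),
\]
where $b$ and its derivatives are evaluated at $|T|^{-3/2}x$. So
$\|a''\|_\infty\to0$ and $\|f\|=\bigO(|T|^{-5/4})$ as $T\to-\infty$. Let
$\delta=10^{-4}$, and fix $T=T_0\le-1$ so negative that $\|f\|\le\delta/14$ and
$10a''-240T-\frac17\ge0$. By (\ref{Garding}) and (\ref{DN}),
\[
    \langle L_au,u\rangle\ge\tfrac17\|u\|_X^2,\qquad
    \|DN(v)u\|\le\tfrac1{14}\|u\|_X\quad\mbox{if $\|v\|_X\le\delta$.}
\]
The map $v\mapsto-L_a^{-1}(f+N(v))$ therefore has Lipschitz constant at most
$\frac12$ on the ball $\|v\|_X\le\delta$, and it sends $0$ to a point of norm at
most $\delta/2$. So it has a fixed point $v_0$ in this ball. The same two bounds
give $\langle L_{a+v_0}u,u\rangle\ge\frac1{14}\|u\|_X^2$. Thus $(T_0,v_0)$ is a
stable solution.

By the implicit function theorem, the zeros of $G$ near a stable solution form a
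$C^1$ curve $T\mapsto v(T)$ of stable solutions. Extend the curve through
$(T_0,v_0)$ to a maximal open interval, and suppose that this interval has a
finite endpoint $T_*$. Let $T_n\to T_*$ from inside. By Lemma
\ref{lemma: bound}, the sequence $v_n=v(T_n)$ is bounded in $X$. In the equation
\[
    (L_a+\lambda)v_n=\lambda v_n-f-N(v_n),\qquad\mbox{at $T=T_n$,}
\]
the right hand side is then bounded in $L^2$, so a subsequence of it converges
in $X^*$. The operators on the left converge in norm to an isomorphism. Hence
$v_n\to v_*$ in $X$ along the subsequence. By continuity, $G(T_*,v_*)=0$ and the
linearized operator at $(T_*,v_*)$ is nonnegative. By Lemma
\ref{lemma: positive}, $(T_*,v_*)$ is a stable solution. The local curve through
it contains $(T_n,v_n)$ for large $n$ in the subsequence, so by local uniqueness
it extends our curve beyond $T_*$. This contradicts maximality. The curve is
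therefore defined on $\R$, and (\ref{KdV}) holds by Lemma \ref{lemma: bound}.
\end{proof}

\subsection{Proof of Theorem \ref{main} (i)}
\label{subsection: part i}

Let $y=a+v$, with $v$ as in Proposition \ref{proposition: curve}. For every real
$T$, this is a smooth real solution of (\ref{PI2}) on the whole real line. It
remains to check that it is analytic in $(x,T)$.

On $I=(-1,1)$, the map $T\mapsto y(\cdot,T)$ is $C^1$ into $H^2(I)$. By
(\ref{P}) it is then $C^1$ into $H^4(I)\subset C^3(\bar I)$. So
$Y(T)=(y,y',y'',y''')(0,T)$ is $C^1$, with derivative
$(y_T,y_T',y_T'',y_T''')(0,T)$. We express $y_T$ by (\ref{KdV}) and eliminate
the $x$-derivatives of order four and higher by (\ref{P}). This shows that
$dY/dT$ is a polynomial in $T$ and $Y$, so $Y$ is real analytic. The solution of
(\ref{P}) is an analytic function of $x$, of the parameter $T$, and of its
initial data at $x=0$, wherever it exists. Hence $y$ is real analytic on $\R^2$.
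\qed

\section{Asymptotic behavior of $y(x,T)$ as $x\to\pm\infty$}
\label{section: asymptotics}

Fix $T\in\R$. By Remark \ref{remark: cubic} we have $a=\frac12z_0|x|^{1/3}$ for
large $|x|$, so (\ref{asymptotics}) says that $v=\bigO(|x|^{-2})$. We prove this
by applying Lemma \ref{lemma: weighted} to $v$ and to $v'$.

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Both $f/\rho$ and $f'/\rho$ are $\bigO((1+|x|)^{-5/3})$. Since
$1+|s|\le(1+|x|)(1+|x-s|)$, it follows that
\[
    \|f/\rho\|_{(s)}+\|f'/\rho\|_{(s)}=\bigO(|s|^{-5/3}),
    \qquad\mbox{as $s\to\pm\infty$.}
\]
By (\ref{G}) and (\ref{lower order}) we have $|L_av|\le|f|+C[v]$. Lemma
\ref{lemma: weighted} gives $\|\rho v\|_{(s)}=\bigO(|s|^{-5/3})$.

Differentiating (\ref{G}) in $x$, we get
\[
    L_av'=-f'-DN(v)v'-20a'v''-20a''v'-(20a'''+240aa'+120a'v)v.
\]
The functions $a'$, $a''$, $a'''$, $aa'$, and $v$ are bounded, so
$|L_av'|\le|f'|+C|v|+C[v']$. Lemma \ref{lemma: weighted} with $g=|f'|+C|v|$,
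together with the bound just found for $v$, gives
$\|\rho v'\|_{(s)}=\bigO(|s|^{-5/3})$.

On $[s,s+1]$ we have $\omega\ge\frac12$, and $\rho\ge|s|^{1/3}$ for large $|s|$.
By Sobolev's inequality,
\[
    |v(s)|\le C\|v\|_{H^1(s,s+1)}
    \le C|s|^{-1/3}\bigl(\|\rho v\|_{(s)}+\|\rho v'\|_{(s)}\bigr)=\bigO(|s|^{-2}),
\]
which is (\ref{asymptotics}).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of
Second-Order Elliptic Equations}, Princeton University Press, 1982.

\bibitem{Bondareva} I.N. Bondareva, The Korteweg-de Vries equation in classes of
increasing functions with prescribed asymptotics as $|x|\to\infty$,
\emph{Math. USSR-Sb.} 50 (1985), 125--135.

\bibitem{BMP} E. Br\'ezin, E. Marinari, and G. Parisi, A non-perturbative
ambiguity free solution of a string model, \emph{Phys. Lett. B} 242 (1990),
35--38.

\bibitem{Claeys} T. Claeys, Pole-free solutions of the first Painlev\'e
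hierarchy and non-generic critical behavior for the KdV equation,
arXiv:1107.0214.

\bibitem{CG} T. Claeys and T. Grava, Universality of the break-up profile for
the KdV equation in the small dispersion limit using the Riemann-Hilbert
approach, \emph{Comm. Math. Phys.} 286 (2009), 979--1009.

\bibitem{CV} T. Claeys and M. Vanlessen, The existence of a real pole-free
solution of the fourth order analogue of the Painlev\'e I equation,
\emph{Nonlinearity} 20 (2007), 1163--1184; arXiv:math-ph/0604046.

\bibitem{CV2} T. Claeys and M. Vanlessen, Universality of a double scaling limit
near singular edge points in random matrix models, \emph{Comm. Math. Phys.} 273
(2007), 499--532.

\bibitem{DL} D. Dai and W.-G. Long, Asymptotics and total integrals of the
$P_I^2$ tritronqu\'ee solution and its Hamiltonian, arXiv:2306.15847.

\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K.T-R McLaughlin, S. Venakides, and
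X. Zhou, Uniform asymptotics for polynomials orthogonal with respect to varying
exponential weights and applications to universality questions in random matrix
theory, \emph{Comm. Pure Appl. Math.} 52 (1999), 1335--1425.

\bibitem{Dubrovin} B. Dubrovin, On Hamiltonian perturbations of hyperbolic
systems of conservation laws, II: universality of critical behaviour,
\emph{Comm. Math. Phys.} 267 (2006), 117--139.

\bibitem{GKK} T. Grava, A. Kapaev, and C. Klein, On the tritronqu\'ee solutions
of $P_I^2$, arXiv:1306.6161.

\bibitem{GP} A.V. Gurevich and L.P. Pitaevskii, Nonstationary structure of a
collisionless shock wave, \emph{Sov. Phys. JETP} 38 (1974), 291--297.

\bibitem{Kapaev} A.A. Kapaev, Weakly nonlinear solutions of equation $P_I^2$,
\emph{J. Math. Sci.} 73 (1995), 468--481.

\bibitem{Magri} F. Magri, A simple model of the integrable Hamiltonian equation,
\emph{J. Math. Phys.} 19 (1978), 1156--1162.

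\bibitem{Menikoff} A. Menikoff, The existence of unbounded solutions of the
Korteweg-de Vries equation, \emph{Comm. Pure Appl. Math.} 25 (1972), 407--432.

\bibitem{Moore} G. Moore, Geometry of the string equations,
\emph{Comm. Math. Phys.} 133 (1990), 261--304.

\bibitem{Olver} P.J. Olver, Evolution equations possessing infinitely many
symmetries, \emph{J. Math. Phys.} 18 (1977), 1212--1215.

\bibitem{Suleimanov} B.I. Suleimanov, Onset of nondissipative shock waves and
the ``nonperturbative'' quantum theory of gravitation, \emph{JETP} 78 (1994),
583--587.

\end{thebibliography}

\end{document}
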